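\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Categoricity relative to a c.e.\ degree by finite injury]{Computable categoricity relative to a c.e.\ degree\\ by finite injury}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Villano proved that every computable partial order with a computable partition $P_0\sqcup P_1$ embeds into the c.e.\ degrees in such a way that some computably categorical graph is computably categorical relative to the images of the elements of $P_0$, and not relative to the images of the elements of $P_1$. Her proof uses a tree of strategies with infinitary outcomes. We give a short finite injury proof, in which only one kind of requirement acts and no graph or isomorphism is approximated. The proof also shows that one embedding works for all partitions.
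\end{abstract}

\maketitle

\section{Introduction}

Two computable presentations of the same structure need not be computably isomorphic. A computable structure is \textbf{computably categorical} if this never happens for its presentations. All structures in this paper have domain $\omega$. We refer to Montalb\'an \cite{Mon21} for computable structure theory and to Soare \cite{Soa87} for the c.e.\ degrees. Our subject is the behavior of computable categoricity when the copies and the isomorphisms are given the same oracle.

\begin{definition}
A computable structure $\A$ is \textbf{computably categorical relative to} a set $X$, or to the degree of $X$, if every $X$-computable structure isomorphic to $\A$ is $X$-computably isomorphic to $\A$.
\end{definition}

Ash, Knight, Manasse, and Slaman \cite{AKMS89} and Chisholm \cite{Chi90} showed that this holds for every $X$ exactly when $\A$ has a c.e.\ Scott family of existential formulas, with finitely many parameters. By work of Goncharov \cite{Gon77}, it can hold for $X=\emptyset$ and fail for other oracles. Downey, Harrison-Trainor, and Melnikov found that it can be lost and regained infinitely often as the oracle grows.

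\begin{theorem}[Downey, Harrison-Trainor, Melnikov \cite{DHM21}]\label{DHM}
There are c.e.\ degrees $\mathbf{0}=\mathbf{y}_0<\mathbf{x}_0<\mathbf{y}_1<\mathbf{x}_1<\cdots$ and a computable structure which is computably categorical relative to $\mathbf{0}'$ and to every $\mathbf{y}_i$, but to no $\mathbf{x}_i$.
\end{theorem}

Villano replaced the alternating chain by an arbitrary computable pattern.

\begin{theorem}[Villano \cite{Vil24}]\label{Villano}
For every computable partial order $P$ and computable partition $P=P_0\sqcup P_1$, there are an embedding $h$ of $P$ into the c.e.\ degrees and a computable, computably categorical directed graph which is computably categorical relative to every degree in $h(P_0)$ and to no degree in $h(P_1)$.
\end{theorem}

The proof in \cite{Vil24}, which is the only one we know of, coordinates four kinds of strategies on an infinitely branching tree. Some of these build isomorphisms onto graphs whose edges come and go with the oracle, and others must challenge them, lift their uses, and wait for them to recover. Tree constructions of this kind are also used in Villano's sequel on $1$-generic oracles \cite{Vil25}, and in the work of Gonzalez, Valenzuela Morales, and Villano \cite{GVV26} on a c.e.\ oracle given in advance.

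We show that a Friedberg--Muchnik argument suffices, and that it gives a little more.

\begin{theorem}\label{main}
Let $(P,\preceq)$ be a computable partial order. There is an embedding $h$ of $P$ into the c.e.\ degrees such that, for every c.e.\ set $P_1\subseteq P$, some rigid computable directed graph $\G$ has the following properties.
\begin{itemize}
\item[(1)] $\G$ is computably categorical.
\item[(2)] For $p\in P$, $\G$ is computably categorical relative to $h(p)$ if and only if $p\notin P_1$.
\item[(3)] $\G$ is computably categorical relative to every degree $\mathbf{d}\geq\mathbf{0}'$.
\end{itemize}
\end{theorem}

Theorem \ref{Villano} is immediate from this. Theorem \ref{DHM} follows by taking $P=(\omega,\leq)$ and letting $P_1$ be the set of even numbers.

The simplification has two sources. First, we use a graph determined by two c.e.\ sets, for which categoricity relative to $X$ is \emph{equivalent} to a property of those sets. This removes graphs and isomorphisms from the construction. Second, a diagonalizing requirement never waits for the categoricity requirements. It prepares several witnesses, and the pigeonhole principle provides one that is safe to use. This removes the infinitary outcomes, and with them the tree.

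Several ingredients come from earlier work. Our graph is a pared-down version of the one in \cite{Vil24}, which builds on \cite{DHM21}. From \cite{Vil24} we also take the use of joins over initial segments of $P$, and the idea that the first step of a diagonalization for $q$ should change the oracles strictly above $q$ but not the oracle for $q$. Increasing sequences of witnesses appear in \cite{GVV26}, where they serve to obtain permission. Our categoricity requirements are a relativized special case of Lachlan's smallness condition \cite{Lac68}, as explained in Section \ref{conclusion}. The proof does not rely on any result from these papers.

Section \ref{informal} defines the graph and motivates the strategies. Section \ref{formal} contains the construction and its verification.

\section{Informal strategies}\label{informal}

\subsection{Building $\G$ from two c.e.\ sets}\label{graph}

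An \textbf{$\ell$-loop} at a vertex $r$ is a directed cycle of length $\ell$ through $r$ whose other vertices meet no further edges. Let $V\subseteq U$ be c.e.\ sets. For each $n$, the graph $\G(U,V)$ has two components, which consist of loops at \textbf{roots} $a_n$ and $b_n$. Both roots have a $2$-loop and an $(n+5)$-loop. The lengths of their remaining loops are as follows.
\[
\begin{array}{c|ccc}
 & n\notin U & n\in U\setminus V & n\in V\\ \hline
a_n & 3 & 3,4 & 3,4\\
b_n & \text{none} & \text{none} & 3
\end{array}
\]

\begin{definition}
A set $H\subseteq U$ is an \textbf{$X$-half} of $U$ if $H$ and $U\setminus H$ are both $X$-c.e.
\end{definition}

In an $X$-computable copy of the graph, the obvious guess for the image of $a_n$ is whichever of the two candidate roots first shows a $3$-loop. The guess can be wrong only if $n\in V$, and for $n\in U$ the $4$-loop eventually reveals whether it was wrong. So the errors form an $X$-half of $U$ contained in $V$. Lemma \ref{criterion} shows that the graph is computably categorical relative to $X$ exactly when all such halves are $X$-computable.

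\subsection{Embedding $P$ into the c.e.\ degrees}

Every number will receive a color in $P$, and $V_q$ will be the part of $V$ of color $q$. A third c.e.\ set $A$ will consist of the stages at which the members of $V$ entered $U$. The oracle $D_p$ will contain the part of $U$ with colors $\prec p$ and the part of $A$ with colors $\preceq p$. Thus $q\preceq p$ implies $D_q\leq_T D_p$. The converse will follow from the categoricity and noncategoricity requirements at no extra cost.

\subsection{Destroying categoricity relative to a degree}

Once a number of color $q$ has entered $U$, the oracle $D_q$ can consult $A$ to see whether it will enter $V$. So $V_q$ is a $D_q$-half of $U$, and we need only arrange that $V_q\not\leq_T D_q$. We use the strategy of Friedberg and Muchnik (see \cite[Chapter VII]{Soa87}). Choose a witness $n$ of color $q$ and wait for a stage $s$ at which $\Phi_e^{D_q}(n)=0$. Then put $n$ into $U$ and $V$, and put $s$ into $A$. Only the last enumeration changes $D_q$, and it does so above the use.

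\subsection{Keeping categoricity relative to a degree}

Let $H\subseteq V$ be a $D_p$-half of $U$ with no members of color $p$, and let $Z=U\setminus H$. Since $D_p$ decides membership in $H$ for elements of $U$, it computes $H$ as soon as it can compute a deadline by which $n$ must enter $U$ if $n\in H$. For colors $\prec p$, the deadline can be read off from $D_p$. For the other colors, we would like to keep $n$ out of $V$ until it has appeared in $Z$. But we must deal with all $D_p$-c.e.\ sets $Z$, and for most of them this wait may never end.

\subsection{Interactions between the strategies}

Suppose a diagonalizing requirement has to respect $k$ such sets $Z$. It prepares $k+1$ witnesses in succession. When the computation for one witness appears, it puts that witness into $U$ and chooses the next. Once all are prepared, each $Z$ blocks the first witness that it has not yet enumerated. Some witness $n$ is not blocked, and we put it into $V$.

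If $n\in H$, then $n\notin Z$, so $n$ escaped being blocked only because $Z$ was still missing an earlier witness. The time that $Z$ needs to enumerate the earlier witnesses therefore provides the deadline for $n$.

\section{Proof of Theorem \ref{main}}\label{formal}

We may assume that $P$ is nonempty. Let $\bot$ be a new element below every element of $P$. We build c.e.\ sets $V\subseteq U$ and $A$, and a computable coloring $c:\omega\to P$. For $p\in P\cup\{\bot\}$, put
\begin{align*}
V_p&=\{n\in V: c(n)=p\},\\
D_p&=\{2n : n\in U,\ c(n)\prec p\}\cup\{2n+1: n\in A,\ c(n)\preceq p\}.
\end{align*}
In particular, $V_\bot=D_\bot=\emptyset$.

For any of these sets $Y$, we write $Y[s]$ for the finite part enumerated before stage $s$. As usual, $\Phi_{e,s}^X$ and $W_{e,s}^X$ denote the results of $s$ steps of computation with oracle $X$. They depend only on $X\res s$.

\subsection{Requirements}

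Computably list all triples $(q,p,e)\in P\times P\times\omega$ with $q\not\prec p$. The $k$th triple gives the requirement
\[
R_k:\quad \Phi_e^{D_p}\neq V_q.
\]
Computably list all pairs $(p,e)\in(P\cup\{\bot\})\times\omega$. The $i$th pair gives the requirement
\[
S_i:\quad \text{if $H\subseteq V\setminus V_p$ is a $D_p$-half of $U$ and $U\setminus H=W_e^{D_p}$, then $H\leq_T D_p$.}
\]
For this pair we write $Z_i[s]=W_{e,s}^{D_p[s]}$. Only the requirements $R_k$ will act, and smaller $k$ means higher priority.

\subsection{Construction}

Each $R_k$ keeps an increasing list of numbers, which is initially empty. The list is \textbf{full} if it has $k+2$ entries. When a list is erased, the requirement starts a new, empty list.

At stage $s$, the requirement $R_k$, with triple $(q,p,e)$, \textbf{requires attention} if its list is empty, or if its list is not full and the last entry $n$ satisfies $\Phi_{e,s}^{D_p[s]}(n)=0$. All but finitely many lists are empty, so there is a least such $k$. This $R_k$ \textbf{acts} as follows.

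\smallskip
\textbf{Step 1}: Erase the lists of all requirements of lower priority.

\textbf{Step 2}: If the list of $R_k$ is nonempty, enumerate its last entry into $U$. In any case, append $s$ to the list and set $c(s)=q$.

\textbf{Step 3}: If the list is now full, write it as $n_0<\dots<n_{k+1}$. For each $i<k$, say that $S_i$ \textbf{blocks} the first entry, if there is one, that is not in $Z_i[s]$. At most $k$ entries are blocked, so there is a least $j\leq k$ such that $n_j$ is not blocked. Enumerate $n_j$ into $V$ and $n_{j+1}$ into $A$.

\smallskip
This completes the construction. Each number $n$ joins exactly one list, at stage $n$. We call the earlier entries of that list the \textbf{predecessors} of $n$. They can be computed from $n$, and they all belong to $U$. At most one entry of each list enters $V$, and it does so no earlier than it enters $U$. All numbers listed by a given $R_k$ have the same color.

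\subsection{Verification}

We begin with the criterion for categoricity, which does not depend on the construction.

\begin{lemma}\label{criterion}
For any c.e.\ sets $V\subseteq U$, the graph $\G=\G(U,V)$ is rigid and has a computable presentation. It is computably categorical relative to a set $X$ if and only if every $X$-half of $U$ contained in $V$ is $X$-computable.
\end{lemma}

\begin{proof}
Add the roots one pair at a time, and attach each loop, on fresh vertices, when the enumerations of $U$ and $V$ call for it. No edge is ever added between old vertices, so this presentation is computable. The only cycles are the loops, so $a_n$ and $b_n$ are the only vertices lying on both a $2$-cycle and an $(n+5)$-cycle. These two roots have different sets of loop lengths, and no root has two loops of the same length. Hence $\G$ is rigid.

Suppose that every $X$-half of $U$ contained in $V$ is $X$-computable. Let $f:\G\to\B$ be an isomorphism, where $\B$ is $X$-computable. Using $X$, find the two vertices of $\B$ that lie on both a $2$-cycle and an $(n+5)$-cycle. Let $x_n$ be the first of them seen to have a $3$-loop, and let $y_n$ be the other. Put $H=\{n: f(a_n)=y_n\}$. If $n\in H$, then $f(b_n)=x_n$ has a $3$-loop, so $n\in V$. Moreover,
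\begin{equation}\label{halves}
H=\{n: y_n\text{ has a $4$-loop}\},\qquad U\setminus H=\{n: x_n\text{ has a $4$-loop}\}.
\end{equation}
So $H$ is an $X$-half of $U$ contained in $V$, and $H\leq_T X$. Thus $X$ computes $f$ on the roots. It computes $f$ on an $\ell$-loop at a root $r$ by searching for the unique $\ell$-cycle through $f(r)$.

Conversely, let $H\subseteq V$ be an $X$-half of $U$. Build a graph $\B$ with roots $x_n$ and $y_n$, each having a $2$-loop and an $(n+5)$-loop. Give $x_n$ a $3$-loop, give $y_n$ a $3$-loop if $n\in V$, and attach $4$-loops according to \eqref{halves}. All these conditions are $X$-c.e., so $\B$ has an $X$-computable presentation in which $n\mapsto y_n$ is $X$-computable. If $n\notin H$, then $x_n$ and $y_n$ have the loops of $a_n$ and $b_n$, respectively. If $n\in H$, then $n\in V$, and they have the loops of $b_n$ and $a_n$, respectively. So $\B\cong\G$, and the unique isomorphism sends $a_n$ to $y_n$ exactly when $n\in H$. If this isomorphism is $X$-computable, then so is $H$.
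\end{proof}

We now return to the sets that we constructed.

\begin{lemma}\label{half}
For each $q\in P$, the set $V_q$ is a $D_q$-half of $U$.
\end{lemma}

\begin{proof}
The set $V_q$ is c.e. Suppose that a number $n$ of color $q$ enters $U$ at stage $s$. Then $s$ immediately follows $n$ on its list, so Step 3 gives
\[
n\in V\iff s\in A\iff 2s+1\in D_q.
\]
Hence $U\setminus V_q$ is $D_q$-c.e.
\end{proof}

\begin{lemma}\label{injury}
Each $R_k$ acts only finitely often. Moreover, suppose that $R_k$ acts at stage $t$, and let $n_0$ be the first entry of its list at the end of that stage. If another requirement later enumerates a number $m\leq t$, then that requirement has higher priority and $m<n_0$.
\end{lemma}

\begin{proof}
Once the requirements of higher priority have stopped acting, $R_k$ acts at most $k+2$ more times. The first statement follows by induction.

For the second, $m$ must be on the list of the other requirement at the end of stage $t$. The lists of lower priority are empty at that point. No requirement of higher priority acted at a stage in $[n_0,t]$, since $n_0$ has not been erased. So $m<n_0$.
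\end{proof}

\begin{lemma}[Main Verification Lemma]\label{verification}
Every $R_k$ and every $S_i$ is satisfied.
\end{lemma}

\begin{proof}
Let $R_k$ have triple $(q,p,e)$. After the requirements of higher priority have stopped acting, its list is never erased, and it acts whenever it requires attention. By Lemma \ref{injury}, it eventually stops requiring attention, so its final list is nonempty.

Suppose that this list is not full, and let $n$ be its last entry. Then $n\notin V_q$. We cannot have $\Phi_e^{D_p}(n)=0$, since $R_k$ would then require attention at all large stages. So $R_k$ is satisfied.

Suppose instead that the list is full. Let $n_j$ be the entry that went into $V$, and let $t=n_{j+1}$. Then $R_k$ acted at stage $t$ because $\Phi_{e,t}^{D_p[t]}(n_j)=0$. By Lemma \ref{injury}, the other requirements enumerate only numbers greater than $t$ from then on. The numbers that $R_k$ puts into $U$ do not affect $D_p$, because $q\not\prec p$, and the only number it puts into $A$ from then on is $t$. Therefore $D_p[t]\res t=D_p\res t$, and $\Phi_e^{D_p}(n_j)=0\neq V_q(n_j)$.

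\smallskip
Now let $S_i$ have pair $(p,e)$, write $X=D_p$, and let $H$ be as in the hypothesis of $S_i$. Given $n$, use $X$ to find a stage $s=s(n)$ such that
\begin{itemize}
\item[(a)] $X[s]$ and $X$ agree on all numbers $\leq 2n$, and
\item[(b)] every predecessor of $n$ is in $V[s]\cup W_{e,s}^X$.
\end{itemize}
Such a stage exists because the predecessors of $n$ lie in $U=H\cup W_e^X\subseteq V\cup W_e^X$.

We claim that \emph{if $n\in H$ and $n$ was listed by some $R_k$ with $k>i$, then $n\in U[s]$.} Suppose not. Since $n\in V$, there is a stage $t\geq s$ at which $R_k$ puts $n$ into $V$.

We first show that $X[t]\res t=X\res t$. Since $n\in U\setminus U[s]$, condition (a) rules out $c(n)\prec p$. Since $H\cap V_p=\emptyset$, we also have $c(n)\neq p$. So nothing enumerated by $R_k$ affects $X$. By Lemma \ref{injury}, any number $m\leq t$ enumerated after stage $t$ by another requirement is less than $n$, so by (a) it does not affect $X$ either. Thus $X[t]\res t=X\res t$, and hence $Z_i[t]=W_{e,t}^X$.

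No predecessor of $n$ is in $V$, because $n$ is. So by (b), all predecessors of $n$ are in $W_{e,s}^X\subseteq Z_i[t]$. On the other hand, $n\notin Z_i[t]$, because $Z_i[t]\subseteq W_e^X=U\setminus H$. Thus $S_i$ blocks $n$ at stage $t$, and $R_k$ does not put $n$ into $V$. This contradiction proves the claim.

The requirements $R_k$ with $k\leq i$ list only finitely many numbers. For every other $n$, we decide whether $n\in H$ from $X$ as follows. If $n\notin U[s(n)]$, then $n\notin H$ by the claim. Otherwise, enumerate $H$ and $U\setminus H$ until $n$ appears in one of them. So $H\leq_T X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h(p)$ be the degree of the c.e.\ set $D_p$. If $q\preceq p$, then $D_q$ is the intersection of $D_p$ with the computable set $\{2n:c(n)\prec q\}\cup\{2n+1:c(n)\preceq q\}$, so $D_q\leq_T D_p$. Suppose that $q\not\preceq p$ but $D_q\leq_T D_p$. By Lemma \ref{half}, $V_q$ is a $D_p$-half of $U$, and it is contained in $V\setminus V_p$. The $S$-requirements then give $V_q\leq_T D_p$, contrary to the $R$-requirements. So $h$ is an embedding.

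Given a c.e.\ set $P_1\subseteq P$, let $V^*$ be the c.e.\ set $\bigcup_{q\in P_1}V_q$, and let $\G=\G(U,V^*)$. We apply Lemma \ref{criterion} to this rigid computable graph.

If $q\in P_1$, then $V_q$ is a $D_q$-half of $U$ contained in $V^*$, and $V_q\not\leq_T D_q$ by the $R$-requirements. So $\G$ is not computably categorical relative to $D_q$. If $p\in P\setminus P_1$ or $p=\bot$, then $V^*\subseteq V\setminus V_p$, so $\G$ is computably categorical relative to $D_p$ by the $S$-requirements. Since $D_\bot=\emptyset$, this proves both (1) and (2). Finally, if $X\geq_T\emptyset'$, then $X$ computes $U$, and hence computes every $X$-half of $U$. This proves (3).
\end{proof}

\section{Conclusion}\label{conclusion}

Lemma \ref{criterion} connects computable categoricity with the lattice of c.e.\ sets. In the sense of Lachlan \cite{Lac68} (see also \cite{LS80}), a c.e.\ subset $V$ of a c.e.\ set $U$ is \emph{small} in $U$ if $Z\cup(Y\setminus U)$ is c.e.\ whenever $Y$ and $Z$ are c.e.\ and $Z\supseteq Y\cap(U\setminus V)$. If $H\subseteq V$ is an $\emptyset$-half of $U$, then taking $Y=\omega$ and $Z=U\setminus H$ shows that $H$ is computable. So $\G(U,V)$ is computably categorical whenever $V$ is small in $U$.

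Our argument constructs the degrees $h(p)$ and makes no attempt to preserve meets. It therefore does not settle the question about distributive lattices in \cite{Vil24}, or the question about given chains of c.e.\ degrees in \cite[Question 4.3]{GVV26}. For the graphs used here, Lemma \ref{criterion} turns both into cases of a problem about c.e.\ sets alone.

\begin{question}
As $V\subseteq U$ range over the c.e.\ sets, which classes arise as the class of c.e.\ sets $X$ that compute every $X$-half of $U$ contained in $V$?
\end{question}

\end{document}
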